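\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\fcd}{\mathcal F(\CC^d)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Composition semigroups on the Fock space]
{Strongly continuous composition semigroups on the Fock space: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayart, Wang and Yao have determined the strongly continuous semigroups of composition operators on the Fock space of $\CC^d$. This note gives a short and self-contained proof of their theorem. The necessary conditions on the generator all come from a single Taylor expansion, and the classification of bounded composition operators is not needed.
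\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $d\geq1$. On $\CC^d$ we write $\langle z,w\rangle=\sum_j z_j\overline{w_j}$ and $|z|^2=\langle z,z\rangle$, and $dA$ stands for Lebesgue measure. The Fock space $\fcd$ consists of the entire functions $f$ with
\[
\|f\|^2:=\frac1{(2\pi)^d}\int_{\CC^d}|f(z)|^2e^{-|z|^2/2}\,dA(z)<\infty .
\]
It is a Hilbert space in which the polynomials are dense. Evaluation at $z$ is given by the kernel $k_z(w)=e^{\langle w,z\rangle/2}$, whose norm is $e^{|z|^2/4}$. These facts can be found in \cite{Ba} and, for $d=1$, in \cite{Zh}.

\smallskip

For a holomorphic map $\varphi:\CC^d\to\CC^d$, put $C_\varphi f=f\circ\varphi$. The bounded operators of this kind were identified by Carswell, MacCluer and Schuster \cite{CMS}. We quote their result as background only.

\begin{theorem}\label{thm:cms}
The operator $C_\varphi$ is bounded on $\fcd$ exactly when $\varphi$ is an affine map $z\mapsto Az+B$ such that $\|A\|\leq1$ and $B\perp A\zeta$ whenever $|A\zeta|=|\zeta|$.
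\end{theorem}

Chalendar and Partington \cite{ChP} studied strongly continuous semigroups $(C_{\varphi_t})_{t\geq0}$ in one variable. Bayart, Wang and Yao \cite[Theorem 4.4]{BWY} then characterized them in every dimension. The symbols are the maps
\[
\varphi_t(z)=e^{tE}(z+F)-F,
\]
where the matrix $E+E^*$ is negative semidefinite and $F\perp E(\ker(E+E^*))$.

The purpose of this note is to give a short proof of this result, which is stated in full as Theorem \ref{thm:main}. The proof in \cite{BWY} first classifies all continuous semigroups of symbols whose composition operators are bounded \cite[Theorem 3.4]{BWY}. That step draws on Theorem \ref{thm:cms}, the Lumer--Phillips theorem, a Schur normal form and a fixed point lemma from \cite{BT}, and a study of the vectors whose length is preserved by $e^{tE}$. The orthogonality condition is obtained afterwards by contradiction, by maximizing $|\varphi_t(z)|^2-|z|^2$ over a complex line and estimating the maximum as $t\to0$.

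We use none of these ingredients. We start at the point $v/t$, follow the flow for a time $t$ in both directions, and compare the lengths of the two endpoints. The resulting inequality \eqref{eq:key} gives at once the sign of $E+E^*$, the existence of the fixed point $-F$, and the orthogonality condition.

\smallskip

The other steps come from earlier work, and we include their proofs. The use of kernels to show that a symbol is affine goes back to \cite{CMS}. Passing between norm bounds and bounds on $|\varphi_t(z)|^2-|z|^2$ is the idea of \cite[Lemma 4.2]{BWY}; for linear flows, see also Aleman and Viola \cite{AV}. Our proof of sufficiency, by completing a square and changing variables, is that of \cite{BWY} without its appeals to the classification and to weak continuity. Affine semigroups written in the form \eqref{eq:flow} appear, for instance, in Hai and Tien \cite{HT}.

\section{Affine flows}

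This section takes place entirely in $\CC^d$.

\begin{definition}
Let $E\in\mathcal M_d(\CC)$ and $b\in\CC^d$. The \emph{flow} of the vector field $z\mapsto Ez+b$ is the group of affine maps
\begin{equation}\label{eq:flow}
\varphi_t(z)=e^{tE}z+\int_0^te^{sE}b\,ds,\qquad t\in\RR .
\end{equation}
Equivalently, $t\mapsto\varphi_t(z)$ is the solution of $x'=Ex+b$, $x(0)=z$.
\end{definition}

When $b=EF$, formula \eqref{eq:flow} becomes
\begin{equation}\label{eq:fixed}
\varphi_t(z)=e^{tE}z+(e^{tE}-I_d)F .
\end{equation}

\begin{lemma}\label{lem:flow}
For the flow \eqref{eq:flow}, the following properties are equivalent.
\begin{itemize}
\item[(i)] For some $K\geq0$, we have $|\varphi_t(z)|^2\leq|z|^2+K$ for all $z\in\CC^d$ and $t\in[0,1]$.
\item[(ii)] The matrix $E+E^*$ is negative semidefinite, and $b=EF$ for some $F\perp E(\ker(E+E^*))$.
\item[(iii)] For some $c\geq0$, we have $|\varphi_t(z)|^2\leq|z|^2+ct$ for all $z\in\CC^d$ and $t\geq0$.
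\end{itemize}
\end{lemma}

\begin{proof}
(i)$\implies$(ii). Fix $v\in\CC^d$ and, for $0<t\leq1/2$, put $x_\pm=\varphi_{\pm t}(v/t)$. Expanding \eqref{eq:flow} as $t\to0^+$ gives
\[
x_\pm=\frac vt+\frac t2E^2v\pm(Ev+tb)+O(t^2),
\]
so that $x_+-x_-=2(Ev+tb)+O(t^2)$ and $x_++x_-=2v/t+O(t)$. Since $x_+=\varphi_{2t}(x_-)$, property (i) yields
\begin{equation}\label{eq:key}
\begin{split}
K\geq|x_+|^2-|x_-|^2&=\re\langle x_+-x_-,\,x_++x_-\rangle\\
&=\frac4t\re\langle Ev,v\rangle+4\re\langle b,v\rangle+O(t).
\end{split}
\end{equation}
The error term depends on $v$, but $K$ does not.

Letting $t\to0^+$, we get $\re\langle Ev,v\rangle\leq0$, so $E+E^*$ is negative semidefinite. If $\re\langle Ev,v\rangle=0$, we get $4\re\langle b,v\rangle\leq K$. The same bound then holds with $\lambda v$ in place of $v$ for every $\lambda\in\CC$, and therefore
\begin{equation}\label{eq:perp}
\re\langle Ev,v\rangle=0\implies\langle b,v\rangle=0 .
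\end{equation}
Applied to $v\in\ker E^*$, this shows that $b\in(\ker E^*)^\perp=\ran E$, say $b=EF$. Applied to $v\in\ker(E+E^*)$, it shows that $F\perp Ev$, because
\begin{equation}\label{eq:swap}
\langle b,v\rangle=\langle F,E^*v\rangle=-\langle F,Ev\rangle\qquad\text{for }v\in\ker(E+E^*).
\end{equation}

(ii)$\implies$(iii). Let $H=-(E+E^*)\geq0$. By \eqref{eq:swap}, $b\in(\ker H)^\perp=\ran H$, say $b=Hu$. Along the trajectory $x=\varphi_t(z)$,
\[
\frac d{dt}|x|^2=2\re\langle Ex+b,x\rangle=\langle Hu,u\rangle-\langle H(x-u),x-u\rangle\leq\langle Hu,u\rangle .
\]
Integration gives (iii) with $c=\langle Hu,u\rangle$.

(iii)$\implies$(i). Take $K=c$.
\end{proof}

\section{Strongly continuous semigroups}

\begin{definition}
Bounded operators $T_t$, $t\geq0$, on a Banach space form a \emph{strongly continuous semigroup} if $T_0=I$, if $T_{s+t}=T_sT_t$ for all $s,t\geq0$, and if $T_tf\to f$ as $t\to0^+$ for every vector $f$.
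\end{definition}

We take two textbook facts from \cite[Sections I.5 and I.2]{EN}.
\begin{itemize}
\item[(S1)] A strongly continuous semigroup satisfies $\sup_{t\in[0,1]}\|T_t\|<\infty$, and its orbits $t\mapsto T_tf$ are continuous on $[0,\infty)$.
\item[(S2)] If $t\mapsto\Phi_t\in\mathcal M_n(\CC)$ is continuous on $[0,\infty)$, with $\Phi_0=I_n$ and $\Phi_{s+t}=\Phi_s\Phi_t$, then $\Phi_t=e^{tN}$ for some $N\in\mathcal M_n(\CC)$.
\end{itemize}

\begin{theorem}[Bayart, Wang and Yao]\label{thm:main}
Suppose that a holomorphic map $\varphi_t:\CC^d\to\CC^d$ is given for each $t\geq0$. The operators $C_{\varphi_t}$ form a strongly continuous semigroup on $\fcd$ precisely when one can find $E\in\mathcal M_d(\CC)$ and $F\in\CC^d$ with these three properties:
\begin{itemize}
\item[(a)] $\varphi_t(z)=e^{tE}z+(e^{tE}-I_d)F$ for all $t\geq0$ and $z\in\CC^d$;
\item[(b)] $\sigma(E+E^*)\subset(-\infty,0]$;
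\item[(c)] $F\perp E(\ker(E+E^*))$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $(C_{\varphi_t})_{t\geq0}$ is a strongly continuous semigroup. By (S1), $M=\sup_{t\in[0,1]}\|C_{\varphi_t}\|$ is finite. Taking norms in $C_{\varphi_t}^*k_z=k_{\varphi_t(z)}$, we obtain
\begin{equation}\label{eq:growth}
|\varphi_t(z)|^2\leq|z|^2+4\log M,\qquad z\in\CC^d,\ t\in[0,1].
\end{equation}
By Liouville's theorem for entire functions of linear growth, $\varphi_t$ is affine for $t\in[0,1]$. Applying the semigroup to the coordinate functions shows that $\varphi_0$ is the identity, that $\varphi_{s+t}=\varphi_s\circ\varphi_t$, and that $t\mapsto\varphi_t(z)$ is continuous for each $z$. Hence every $\varphi_t$ is affine, say $\varphi_t(z)=A_tz+B_t$, and (S2) gives
\[
\begin{pmatrix}A_t&B_t\\0&1\end{pmatrix}=e^{tN},\qquad N=\begin{pmatrix}E&b\\0&0\end{pmatrix},
\]
where the form of $N$ is found by differentiating at $t=0$. Thus $\frac d{dt}\varphi_t(z)=E\varphi_t(z)+b$, and $\varphi_t$ is the flow \eqref{eq:flow} for $t\geq0$. Now \eqref{eq:growth} is property (i) of Lemma \ref{lem:flow}. Property (ii) and formula \eqref{eq:fixed} give (a), (b) and (c).

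\smallskip

Suppose next that (a), (b) and (c) hold. Then $\varphi_t$ is the flow of $z\mapsto Ez+EF$, so property (iii) of Lemma \ref{lem:flow} holds. The affine bijection $\varphi_t$ has real Jacobian $|\det e^{tE}|^2$. Hence, for $f\in\fcd$ and $t\geq0$,
\begin{equation}\label{eq:bound}
\|f\circ\varphi_t\|^2\leq\frac{e^{ct/2}}{(2\pi)^d}\int_{\CC^d}|f(\varphi_t(z))|^2e^{-|\varphi_t(z)|^2/2}\,dA(z)
=\frac{e^{ct/2}}{|\det e^{tE}|^2}\,\|f\|^2 .
\end{equation}
So the $C_{\varphi_t}$ form a semigroup of bounded operators, whose norms are bounded for $t\in[0,1]$. If $p$ is a polynomial, then $p\circ\varphi_t$ is a polynomial of no larger degree, and its coefficients tend to those of $p$ as $t\to0^+$. Thus $C_{\varphi_t}p\to p$ in $\fcd$. By the density of the polynomials and the uniform bound, $C_{\varphi_t}f\to f$ for every $f\in\fcd$.
\end{proof}

\begin{remark}
Inequality \eqref{eq:bound} reads $\|C_{\varphi_t}\|\leq e^{\omega t}$ with $\omega=c/4-\re\tr E$. Every strongly continuous composition semigroup on $\fcd$ is therefore quasicontractive. For $d=1$ this was observed in \cite[Remark 2.4]{ChP}.
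\end{remark}

The expansion \eqref{eq:key} also explains the counterexample of \cite{BWY} to a Berkson--Porta theorem on the Fock space.

\begin{example}
Take $d=2$, and define $\varphi_t$ by \eqref{eq:fixed} with
\[
E=\begin{pmatrix}0&i\\i&-1/2\end{pmatrix},\qquad F=\begin{pmatrix}0\\1\end{pmatrix}.
\]
Each $C_{\varphi_t}$, $t\geq0$, is bounded \cite[Example 4.7]{BWY}. For $v=(ir,0)$ with $r>0$, we have $\langle Ev,v\rangle=0$ and $\langle EF,v\rangle=r$. With $x_\pm$ as in the proof of Lemma \ref{lem:flow}, the expansion in \eqref{eq:key} gives
\[
\|C_{\varphi_{2t}}\|\geq\frac{\|k_{x_+}\|}{\|k_{x_-}\|}=e^{(|x_+|^2-|x_-|^2)/4}\longrightarrow e^{r}\qquad\text{as }t\to0^+ .
\]
Since $r$ is arbitrary, $\|C_{\varphi_t}\|\to\infty$ as $t\to0^+$, which rules out strong continuity.
\end{example}

\end{document}
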